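# A short proof of the Hall–Miller threshold for correct ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** When many institutions are ranked from noisy data, often only the first few places can be trusted. Hall and Miller (2010) determined how many, in a model where $p$ independent attributes are each estimated from $n$ observations. Their threshold is $n^{1/4}$, up to a logarithmic factor, if the attributes have an exponentially light tail, and $(n^{\alpha/2}p)^{1/(2\alpha+1)}$ if the tail decays like $x^{-\alpha}$. We give a short, elementary proof of this theorem which treats both kinds of tail at once. Below the threshold, the expected number of relevant inverted pairs is small. Above it, with probability bounded away from zero, two of the leading attributes are so close that the noise exchanges them. No normal approximation is used. The same argument applies under weaker moment conditions, and gives the converse part of the theorem for a wide class of dependent errors.

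## 1. Introduction

League tables of universities, schools and hospitals are compiled from imperfect measurements, as are lists of genes ordered by their association with a disease. Such lists tend to be stable at the extremes and erratic elsewhere. Hall and Miller (2010) explained this by treating the true attributes as a random sample. Their main theorem gives a necessary and sufficient condition for the first $j_0$ places to be correct with probability tending to 1.

The form of the condition is suggested by the birthday problem. A mean of $n$ observations locates an attribute only to within a cell of width about $n^{-1/2}$. If $m$ attributes are scattered over a collection of such cells, then two of them are likely to share a cell once $m^2$ is comparable with the number of cells. The following examples, which serve only as motivation, show where this calculation leads.

**Example 1** (Exponential attributes). Let the attributes have distribution function $e^x$ for $x\le 0$. Those with ranks between $m$ and $2m$ occupy an interval of length about $\log 2$, regardless of the number $p$ of items. There are therefore of order $n^{1/2}$ cells, and coincidences begin when $m$ is of order $n^{1/4}$.

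**Example 2** (Pareto attributes). If the distribution function is $|x|^{-\alpha}$ for $x\le -1$, the corresponding interval has length of order $(p/m)^{1/\alpha}$. Coincidences begin when $m^2$ is of order $n^{1/2}(p/m)^{1/\alpha}$, that is, when $m^{2\alpha+1}$ is of order $n^{\alpha/2}p$.

We give a proof that is not much longer than these calculations. The original proof, which is the only other one known to us, compares individual gaps between order statistics with individual errors. For this it needs the moderate deviation theory of Rubin and Sethuraman (1965) and Amosova (1972), uniform expansions of Rényi's (1953) representation, and separate estimates for the items ranked beyond $j_0$. Its converse part uses a compound Poisson limit, and the polynomial case is given in outline.

Two observations remove the need for all of these. First, if we work with the unordered attributes and condition on the errors, then the probability of an inversion is at most the length of an interval multiplied by a bound on the density. Second, the converse requires only one close pair of attributes. The labels of that pair are uniformly random, so the difference between their errors is automatically symmetric.

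The individual tools are standard. The model, the thresholds, and the idea of tracing failure to a small gap between adjacent attributes are due to Hall and Miller (2010). Pairwise misranking probabilities have been used by Zuk, Ein-Dor and Domany (2007), who compute the mean of Kendall's $\tau$ in a similar model, and by Kenney (2019), who studies the consistency of empirical Bayes rankings. Parzen (1979) describes tails by expressing the density as a function of the distribution function, as we do in Lemma 1. The formula for uniform spacings in Lemma 2 is classical, and is usually attributed to de Finetti; see Feller (1971, Chapter I), and Pyke (1965) for a survey of spacings. Our lower bound for the difference between two errors uses the argument of Paley and Zygmund (1932). For the related problem of assessing a given ranking from data, see Goldstein and Spiegelhalter (1996) and Hall and Miller (2009).

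The model is set out in Section 2. Section 3 states the theorem, together with an extension that comes at no extra cost, and Section 4 contains the proofs.

## 2. Model

The attributes $\Theta_1,\ldots,\Theta_p$ are independent, with common distribution function $F$. We observe $X_i=\Theta+Q_i$ for $1\le i\le n$, where $\Theta=(\Theta_1,\ldots,\Theta_p)$, and the noise vectors $Q_i=(Q_{i1},\ldots,Q_{ip})$ are independent, identically distributed and independent of $\Theta$. The components of a noise vector may have different distributions, and may depend on one another in any way. Items are ranked by the means

$$
\bar X_j=\Theta_j+\bar Q_j,\qquad \bar Q_j=\frac1n\sum_{i=1}^n Q_{ij}. \tag{2.1}
$$

Let $R$ and $\widehat R$ be permutations of $1,\ldots,p$ such that

$$
\Theta_{R_1}\le\cdots\le\Theta_{R_p},\qquad \bar X_{\widehat R_1}\le\cdots\le\bar X_{\widehat R_p},
$$

and write $\Theta_{(j)}=\Theta_{R_j}$. If $F$ is continuous, there are almost surely no ties. Otherwise, ties among the attributes are broken at random and ties among the means are broken arbitrarily.

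Both $p$ and the integer $j_0\in[1,p]$ are functions of $n$, and limits are taken as $n\to\infty$ unless otherwise stated. The problem is to decide when

$$
\pi(j_0)\equiv P\bigl(\widehat R_j=R_j\ \text{for}\ 1\le j\le j_0\bigr)\to1. \tag{2.2}
$$

## 3. Theoretical properties

The assumptions are those of Hall and Miller (2010). The distribution $F$ has a density $f$ in its lower tail, and one of the following holds as $x\to\infty$:

$$
f(-x)\asymp-\frac{d}{dx}\bigl\{x^\beta\exp(-C_0x^\alpha)\bigr\}, \tag{3.1}
$$

$$
f(-x)\asymp x^{-\alpha-1}. \tag{3.2}
$$

Here $\alpha,C_0>0$, $\beta$ is real, and $\asymp$ means that the ratio of the two sides stays between two positive constants. For positive constants $C_1,\ldots,C_5$ with $C_2>2(C_1+1)$, the noise satisfies

$$
E(Q_{1j})=0,\qquad E|Q_{1j}|^{C_2}\le C_3,\qquad C_4\le E(Q_{1j}^2)\le C_5\qquad\text{for all } j, \tag{3.3}
$$

and the number of items satisfies

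$$
p=O(n^{C_1}),\qquad n=O(p^{4-\varepsilon})\quad\text{for some }\varepsilon>0. \tag{3.4}
$$

Define

$$
\nu=\begin{cases}
n^{1/4}(\log n)^{\{(1/\alpha)-1\}/2} & \text{under (3.1)},\\[2pt]
(n^{\alpha/2}p)^{1/(2\alpha+1)} & \text{under (3.2)}.
\end{cases} \tag{3.5}
$$

**Theorem 1** (Hall and Miller, 2010, Theorem 1). *Suppose that (3.3), (3.4) and one of (3.1) and (3.2) hold. If $j_0=o(\nu)$, then (2.2) holds. If the components of each $Q_i$ are independent, then (2.2) holds only if $j_0=o(\nu)$.*

Our proof uses just two properties of the errors. The first is that, for constants $r>\max(2,2C_1)$ and $K>0$,

$$
E|n^{1/2}\bar Q_j|^r\le K^r\qquad\text{for all } j. \tag{3.6}
$$

The second, needed only for the converse, is that for a constant $h>0$ and all large $n$,

$$
\frac1{p(p-1)}\sum_{k\ne\ell} nE(\bar Q_k-\bar Q_\ell)^2\ge2h^2. \tag{3.7}
$$

We therefore obtain the following extension.

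**Theorem 2.** *Suppose that (3.4) and one of (3.1) and (3.2) hold. Let $\bar X_j=\Theta_j+\bar Q_j$, where $(\bar Q_1,\ldots,\bar Q_p)$ is any random vector that is independent of $\Theta$ and satisfies (3.6). If $j_0=o(\nu)$, then (2.2) holds. If (3.7) also holds, then (2.2) holds only if $j_0=o(\nu)$.*

In particular, the requirement $C_2>2(C_1+1)$ can be relaxed to $C_2>\max(2,2C_1)$, and the means may be computed from samples of different sizes, all of order $n$. Under (3.3), condition (3.7) holds whenever a fixed positive proportion of the pairs of noise components are uncorrelated. This includes $M$-dependent components with $M=o(p)$. Some condition of this kind is unavoidable, since errors that are all equal leave the ranking unchanged.

## 4. Technical arguments

The form of the tail enters only through Lemma 1, which shows that near the $(\nu/p)$-quantile the density is of order

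$$
b=\frac{n^{1/2}}{p\,\nu}.
$$

Sufficiency follows from the upper bound on the density and a union bound over pairs of items. Necessity follows from the lower bound and from Lemma 2, which supplies a close pair.

Without loss of generality $\Theta_j=F^{-1}(U_j)$, where $F^{-1}$ is the quantile function, the $U_j$ are independent and uniform on $(0,1)$, and $R$ is the permutation that orders the $U_j$. By symmetry, $R$ is uniformly distributed and is independent of the order statistics $U_{(1)}<\cdots<U_{(p)}$. The errors are independent of all the $U_j$. Since $U_{(j)}$ has the beta$(j,p-j+1)$ distribution,

$$
E(U_{(j)})=\frac{j}{p+1},\qquad \operatorname{var}(U_{(j)})\le\frac{j}{p^2}. \tag{4.1}
$$

By (3.4), $p/n^{1/4}$ grows at least as fast as a positive power of $n$. Under (3.2), the definition of $\nu$ gives

$$
\frac{\nu^2}{n^{1/2}}=\Bigl(\frac p\nu\Bigr)^{1/\alpha}=\Bigl(\frac{p^2}{n^{1/2}}\Bigr)^{1/(2\alpha+1)}. \tag{4.2}
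$$

Hence, under either tail condition, there is a $\delta>0$ such that for all large $n$,

$$
\nu^2\ge\frac{n^{1/2}}{\log n},\qquad n^\delta\le\frac p\nu\le n^{C_1}. \tag{4.3}
$$

For $0<a\le1$, put $x_a=F^{-1}(a\nu/p)$. By (4.3), $x_1\to-\infty$. Thus, for large $n$, $F$ has a positive density on $(-\infty,x_1]$, and $F(x_a)=a\nu/p$.

**Lemma 1.** *There is a constant $B$ such that $f\le Bb$ on $(-\infty,x_1]$ for all large $n$. For each fixed $a\in(0,1)$, there is a constant $c_a>0$ such that $f\ge c_ab$ on $[x_a,x_1]$ for all large $n$.*

*Proof.* Integrating (3.1) gives $F(-x)\asymp x^\beta\exp(-C_0x^\alpha)$, so that $f(-x)\asymp x^{\alpha-1}F(-x)$ and $\log\{1/F(-x)\}\asymp x^\alpha$. Integrating (3.2) gives $F(-x)\asymp x^{-\alpha}$. Therefore $f(x)\asymp g\{F(x)\}$ as $x\to-\infty$, where, in the respective cases,

$$
g(u)=u\{\log(1/u)\}^{1-(1/\alpha)}\qquad\text{and}\qquad g(u)=u^{1+(1/\alpha)}.
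$$

Both functions are increasing near zero, so it suffices to show that $g(a\nu/p)\asymp b$ for each fixed $a\in(0,1]$. In the first case $\log\{p/(a\nu)\}\asymp\log n$ by (4.3), and $(\log n)^{1-(1/\alpha)}=n^{1/2}/\nu^2$ by (3.5). In the second, $(\nu/p)^{1/\alpha}=n^{1/2}/\nu^2$ by (4.2). In both, $g(a\nu/p)\asymp(\nu/p)(n^{1/2}/\nu^2)=b$. ∎

**Lemma 2.** *Fix any $m$ of the gaps $U_{(j+1)}-U_{(j)}$, and let $0<d<1/m$. The probability that all of these gaps exceed $d$ is $(1-md)^p$.*

*Proof.* The order statistics are uniformly distributed on $\{0<u_1<\cdots<u_p<1\}$. Subtract from each $u_j$ the product of $d$ and the number of chosen gaps to its left. This translation maps the event in question onto $\{0<u_1<\cdots<u_p<1-md\}$, whose relative volume is $(1-md)^p$. ∎

**Proof of Theorems 1 and 2.** We first check that Theorem 1 is a case of Theorem 2. The inequality of Marcinkiewicz and Zygmund (1937) states that, for independent zero-mean variables $Y_i$ and $r\ge2$,

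$$
E\Bigl|\sum_{i=1}^nY_i\Bigr|^r\le A_r\,E\Bigl(\sum_{i=1}^nY_i^2\Bigr)^{r/2},
$$

where $A_r$ depends only on $r$. By Jensen's inequality, the right-hand side is at most $A_rn^{r/2}\max_iE|Y_i|^r$. Thus (3.3) implies (3.6), with $r=C_2$ and $K^r=A_rC_3$. If the noise components are independent, then $nE(\bar Q_k-\bar Q_\ell)^2\ge2C_4$ for $k\ne\ell$, so (3.7) holds with $h^2=C_4$. It remains to prove Theorem 2.

*Sufficiency.* Let $j_0=o(\nu)$, and fix $a\in(0,\tfrac12)$. The interval $[x_a,x_1]$ has probability at least $\nu/(2p)$ under $F$. By Lemma 1, for large $n$,

$$
x_1-x_a\ge\frac{\nu}{2pBb}=\frac{\nu^2}{2Bn^{1/2}}.
$$

Let $\mathcal E$ be the event that $\Theta_{(j_0)}\le x_a$ and $\max_j|\bar Q_j|\le\frac12(x_1-x_a)$. Markov's inequality, with (4.1) and (3.6), gives

$$
1-P(\mathcal E)\le\frac{j_0}{a\nu}+p\Bigl(\frac{4BK}{\nu^2}\Bigr)^r\to0. \tag{4.4}
$$

Here the last term is $O\{n^{C_1-(r/2)}(\log n)^r\}$, by (3.4) and (4.3).

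Suppose that $\mathcal E$ occurs and that the two rankings first differ at a position $j\le j_0$. Put $k=R_j$ and $\ell=\widehat R_j$. These items are distinct, and neither occupies an earlier position in either ranking. Hence $\Theta_k\le\Theta_\ell$ and $\bar X_\ell\le\bar X_k$. By the definition of $\mathcal E$, it follows that

$$
\Theta_k\le x_a,\qquad \Theta_k\le\Theta_\ell\le\min\bigl(x_1,\ \Theta_k+\bar Q_k-\bar Q_\ell\bigr). \tag{4.5}
$$

Now fix any two distinct indices $k$ and $\ell$, and condition on $\Theta_k$ and the errors. Then $\Theta_\ell$ still has distribution $F$, and (4.5) confines it to a subinterval of $(-\infty,x_1]$ of length at most $|\bar Q_k-\bar Q_\ell|$. By Lemma 1, the independence of $\Theta_k$ and the errors, and (3.6), the probability of (4.5) is at most

$$
F(x_a)\cdot Bb\cdot E|\bar Q_k-\bar Q_\ell|
\le\frac{a\nu}{p}\cdot\frac{Bn^{1/2}}{p\nu}\cdot\frac{2K}{n^{1/2}}
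=\frac{2BKa}{p^2}.
$$

Summing over the fewer than $p^2$ ordered pairs and using (4.4), we obtain

$$
\limsup_{n\to\infty}\,\{1-\pi(j_0)\}\le2BKa.
$$

Neither $B$ nor $K$ depends on $a$, so letting $a\downarrow0$ proves (2.2).

*Necessity.* Assume (3.7), and suppose that $j_0$ is not $o(\nu)$. Then there is an $a\in(0,\tfrac15)$ such that $j_0\ge5a\nu$ along a subsequence, to which we restrict attention. Put $m=\lceil2a\nu\rceil$, so that $2m\le j_0$ for large $n$. By (4.1) and Chebyshev's inequality, $pU_{(m)}/\nu\to2a$ and $pU_{(2m)}/\nu\to4a$ in probability. Therefore

$$
P\bigl(x_a\le\Theta_{(m)}\le\Theta_{(2m)}\le x_1\bigr)\to1. \tag{4.6}
$$

Let $J$ be the index in $\{m,\ldots,2m-1\}$ that minimizes $U_{(j+1)}-U_{(j)}$, and put $d=c_ah/(p\nu)$. For large $n$ we have $md<1$, and Lemma 2 gives

$$
P\bigl(U_{(J+1)}-U_{(J)}>d\bigr)=(1-md)^p\le\exp(-2ac_ah).
$$

On the event in (4.6), Lemma 1 shows that $U_{(J+1)}-U_{(J)}\ge c_ab\,(\Theta_{(J+1)}-\Theta_{(J)})$. Since $d/(c_ab)=hn^{-1/2}$, we deduce that

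$$
P\bigl(\Theta_{(J+1)}-\Theta_{(J)}\le hn^{-1/2}\bigr)\ge1-\exp(-2ac_ah)-o(1). \tag{4.7}
$$

Next consider $D=n^{1/2}(\bar Q_{R_J}-\bar Q_{R_{J+1}})$. The index $J$ is a function of $U_{(1)},\ldots,U_{(p)}$. Conditional on these order statistics, $(R_J,R_{J+1})$ is therefore uniformly distributed over the ordered pairs of distinct indices, and is independent of the errors. It follows that $D$ is independent of the order statistics and has a symmetric distribution. Moreover, $E|D|^r\le(2K)^r$ by (3.6), and $E(D^2)\ge2h^2$ by (3.7). By Hölder's inequality,

$$
2h^2\le E(D^2)\le h^2+(2K)^2\,P(|D|>h)^{1-(2/r)},
$$

and so, by symmetry,

$$
P(D>h)\ge\eta\equiv\frac12\Bigl(\frac{h}{2K}\Bigr)^{2r/(r-2)}>0. \tag{4.8}
$$

If the independent events in (4.7) and (4.8) both occur, then $\bar X_{R_J}>\bar X_{R_{J+1}}$. As $J+1\le j_0$, the first $j_0$ places are then not all correct. Thus, along the subsequence,

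$$
\liminf\,\{1-\pi(j_0)\}\ge\eta\,\{1-\exp(-2ac_ah)\}>0,
$$

and (2.2) fails. ∎
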